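# Quantum Carnot thermal machines at strong coupling: An exact criterion for reaching the Carnot limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong coupling to thermal baths is widely expected to keep quantum thermal machines below the Carnot limit unless the coupling is ramped slowly. Here we determine exactly when this is so for quasi-static machines. We consider a finite-dimensional working substance whose Hamiltonian is freely controlled, while its couplings have arbitrary fixed strength and can only be switched suddenly. All work is counted, which leaves a single definition of efficiency. Using non-perturbative upper and lower bounds on the switching losses, we prove that the answer depends only on the system operators $A_\alpha$ that enter the couplings. The Carnot limit can be approached if and only if, for each bath, there are orthonormal states $\psi,\phi$ with $\langle\psi|A_\alpha|\psi\rangle=\langle\phi|A_\alpha|\psi\rangle=0$ for all $\alpha$. It can be approached with finite work if and only if each coupling vanishes within a subspace of dimension at least two, which is then an error-detecting code. The largest reversible work is exactly $(T_h-T_c)\ln k$, where $k$ is the largest such dimension available for both baths. Refrigerators obey the same criteria. We also show that the Carnot bound recently proposed for the so-called hybrid efficiency fails.

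## I. Introduction

Quantum thermal machines (QTMs) convert heat into work, or work into cooling, with a working substance that may have only a few energy levels [1,2]. At this scale the interaction with a bath need not be small. The equilibrium state of the working substance then departs from the Gibbs form [3,4], and disconnecting a bath takes work. One would like to know whether the Carnot limit remains within reach under these conditions.

Existing studies give different answers. Gardas and Deffner [5] recovered the Carnot efficiency by subtracting from the heat an energetic cost of the non-Gibbsian state. Liu and Jung [6] contrasted this "excess" efficiency with a "hybrid" one, whose gain is the work delivered to the driving fields. They argued that strong coupling pushes the hybrid efficiency below the Carnot value, so that the verdict depends on the definition. Neither definition contains the work of switching the coupling. Model studies that include this work find that it degrades performance [7,8], although it vanishes in special models [9] and can be managed when the coupling itself is controlled [10,11].

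The closest general results are those of Gallego, Riera and Eisert [12] and of Perarnau-Llobet, Wilming, Riera, Gallego and Eisert [13]. They introduced the framework used below and expressed the losses from sudden switching as relative entropies. Reference [13] further showed that Carnot-like cycles are optimal, and found an efficiency deficit of second order in the coupling for given end points of the isotherms. These results do not decide whether the deficit survives when the end points are optimized too, at either weak or strong coupling.

Here we settle this question at every coupling strength. There are exactly three possibilities. The Carnot limit is approached with finite work, or it is approached only as the work vanishes, or all cycles stay a finite distance below it. Which one occurs is fixed by algebraic conditions on the system's coupling operators, and is independent of the coupling strengths and the bath Hamiltonians. For example, the spin-boson qubit cannot approach the Carnot limit, whereas a spin 1 with the same type of coupling can. Qubits exposed to the baths through all their Pauli operators can do so if and only if there are at least four of them.

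The condition for finite work is the error-detection condition of Knill and Laflamme [14] with a vanishing constant. Energy penalties on such codes are an established way to suppress noise in Hamiltonian quantum computation [15,16], and we borrow that idea for our optimal cycle. Zeno confinement has also been used against friction in the work strokes of engines [17]. What we add is that a penalty removes the thermodynamic loss of strong coupling, that no cycle in the framework extracts more reversible work, and that the loss cannot be removed when our criterion fails.

Section II fixes heat and work, and Sec. III bounds the switching losses. Section IV describes the cycles and re-examines the hybrid efficiency. Sections V and VI treat engines and refrigerators, Sec. VII gives examples, and Sec. VIII concludes.

## II. Heat and work at strong couplings

We set $\hbar=k_B=1$ and let the working substance have dimension $2\le d<\infty$. A bath has Hamiltonian $H_B$, temperature $T=1/\beta$ and Gibbs state $\gamma=e^{-\beta H_B}/Z_B$. We write its coupling as

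$$V=\sum_{\alpha=1}^{m}A_\alpha\otimes B_\alpha,\qquad \|A_\alpha\|=1,\qquad \mathrm{Tr}[\gamma B_\alpha]=0, \tag{1}$$

with Hermitian factors and linearly independent $B_\alpha$. This form is general, since the mean-field term $\mathrm{Tr}_B[\gamma V]$ and any counterterm can be absorbed into the system Hamiltonian $H$. The bath is either a finite-dimensional system of arbitrary size, or a finite set of harmonic oscillators with $B_\alpha$ linear in the positions and momenta. As in Refs. [6,12,13], equilibration is assumed to produce

$$\omega_H=\frac{e^{-\beta(H+H_B+V)}}{Z_H},\qquad \rho_H=\mathrm{Tr}_B\,\omega_H . \tag{2}$$

The state $\rho_H$ has full rank and generally differs from the bare Gibbs state $\pi_H\propto e^{-\beta H}$.

A *contact* starts from a product state $\rho\otimes\gamma$ and a system Hamiltonian $H_0$. The coupling is switched on suddenly and the joint system equilibrates. The Hamiltonian is then quenched through $H_1,\dots,H_N$, with an equilibration after each step. Finally the coupling is switched off suddenly. Switching on costs no mean work by Eq. (1), so the work and heat supplied to the system are

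$$W=\sum_{j=1}^N\mathrm{Tr}[\rho_{H_{j-1}}(H_j-H_{j-1})]-\mathrm{Tr}[\omega_{H_N}V],\qquad Q=\mathrm{Tr}[\rho_{H_N}H_N]-\mathrm{Tr}[\rho H_0]-W. \tag{3}$$

The system is uncoupled at both ends of the contact, so no convention for sharing the interaction energy is needed.

Let $S$ be the von Neumann entropy and $D$ the relative entropy. Inserting Eq. (2) into the definition of $D$ gives three non-negative losses,

$$\begin{aligned}
\Sigma_{\rm on}(\rho,H)&\equiv D(\rho\otimes\gamma\|\omega_H)=\beta\,\mathrm{Tr}[\rho H]-S(\rho)+\ln(Z_H/Z_B),\\
\Sigma_{\rm mid}&\equiv\sum_jD(\omega_{H_{j-1}}\|\omega_{H_j})=\beta\sum_j\mathrm{Tr}[\rho_{H_{j-1}}(H_j-H_{j-1})]+\ln(Z_{H_N}/Z_{H_0}),\\
\Sigma_{\rm off}(H)&\equiv D(\omega_H\|\rho_H\otimes\gamma)=-\beta\,\mathrm{Tr}[\omega_HV]-\Sigma_{\rm on}(\rho_H,H).
\end{aligned}\tag{4}$$

Adding them yields the entropy balance of Ref. [13],

$$\beta Q=S(\rho_{H_N})-S(\rho)-\Sigma_{\rm on}(\rho,H_0)-\Sigma_{\rm mid}-\Sigma_{\rm off}(H_N). \tag{5}$$

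For $N$ equal steps along a straight line, we add the reversed relative entropies to $\Sigma_{\rm mid}$. The sum telescopes and gives $\Sigma_{\rm mid}\le2\beta\|H_N-H_0\|/N$. Only the two switching losses therefore remain in the quasi-static limit. In terms of the bare Gibbs state they read

$$\begin{aligned}
\Sigma_{\rm on}(\rho,H)&=D(\rho\|\pi_H)+D(\pi_H\otimes\gamma\|\omega_H),\\
\Sigma_{\rm off}(H)&=D(\omega_H\|\pi_H\otimes\gamma)-D(\rho_H\|\pi_H).
\end{aligned}\tag{6}$$

Every full-rank $\rho$ equals $\rho_H$ for some $H$, which we call *matched* to $\rho$ (see also Ref. [13]). To verify this, shift $H$ so that its lowest eigenvalue is zero, which leaves $\Sigma_{\rm on}$ unchanged. The Gibbs variational principle, with the ground state of $H$ times $\gamma$ as trial state, gives $Z_H\ge Z_B$. Hence $\Sigma_{\rm on}(\rho,H)\ge\beta p_{\min}\|H\|-\ln d$, where $p_{\min}$ is the least eigenvalue of $\rho$. A minimum over $H$ thus exists, and there the gradient $\beta(\rho-\rho_H)$ vanishes.

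## III. Bounds on the switching losses

For a system state $\rho=\sum_ip_i|i\rangle\langle i|$ we define

$$G(\rho)=\sum_{\alpha,i,j}\sqrt{p_ip_j}\,|\langle i|A_\alpha|j\rangle|^2,\qquad K(\rho)=\sum_{\alpha,i,j}\Lambda(p_i,p_j)\,|\langle i|A_\alpha|j\rangle|^2. \tag{7}$$

Here $\Lambda(x,y)=\int_0^1x^sy^{1-s}ds=(x-y)/\ln(x/y)$ is the logarithmic mean. It increases in both arguments and is at most $(x+y)/2$, so $K\le m$. The function $K$ is a squared Kubo–Mori norm, of the kind that appears in the second-order expansion of Ref. [13].

Both $G$ and $K$ are continuous on the set of all states. Each vanishes exactly when $PA_\alpha P=0$ for all $\alpha$, where $P$ projects onto the support of $\rho$. We now show that they control the switching losses at any coupling strength. Throughout this section $\rho$ has full rank and $\tau=\rho\otimes\gamma$.

We use Stahl's theorem [18]: for Hermitian matrices $X$ and $A$, the function $f(y)=\mathrm{Tr}\,e^{X+yA}$ equals $\int e^{yt}d\mu(t)$ for a positive measure $\mu$ supported in $[-\|A\|,\|A\|]$. In particular,

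$$e^{-|y|\|A\|}f''(0)\le f''(y)\le e^{|y|\|A\|}f''(0). \tag{8}$$

For $f_\alpha(y)=\mathrm{Tr}\,e^{\ln\rho+yA_\alpha}$, the derivative $f_\alpha''(0)$ is the $\alpha$th term $K_\alpha$ of $K(\rho)$. Taylor's formula then gives, as in Bennett's inequality [19],

$$f_\alpha(y)\le1+y\,\mathrm{Tr}[\rho A_\alpha]+\tfrac12y^2e^{|y|}K_\alpha. \tag{9}$$

Now measure $B_\alpha$ on the bath. This cannot increase $D(\omega_H\|\tau)$, and it turns $\tau$ into the product of $\rho$ and the distribution $\nu_\alpha(db)$ of $B_\alpha$ in $\gamma$. Apply the variational inequality $D(\chi\|\chi')\ge\mathrm{Tr}[\chi X]-\ln\mathrm{Tr}\,e^{\ln\chi'+X}$ to the measured states, with $X=-ms\beta\,bA_\alpha$ and $0\le s\le2$. We obtain

$$D(\omega_H\|\tau)\ge-ms\beta\,\mathrm{Tr}[\omega_H\,A_\alpha\otimes B_\alpha]-\ln\int f_\alpha(-ms\beta b)\,\nu_\alpha(db).$$

For an oscillator bath one first replaces $b$ by a step function and then uses dominated convergence. We insert Eq. (9), whose linear term integrates to zero, use $\ln(1+z)\le z$, and average over $\alpha$. With $J\equiv-\beta\,\mathrm{Tr}[\omega_HV]$ the result is

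$$D(\omega_H\|\tau)\ge sJ-\frac{s^2}{4}CK(\rho),\qquad C\equiv2m\beta^2\max_\alpha\mathrm{Tr}\big[\gamma B_\alpha^2e^{2m\beta|B_\alpha|}\big]. \tag{10}$$

The constant $C$ is finite for both kinds of bath, since $\nu_\alpha$ is Gaussian for oscillators.

Suppose next that $\rho=\rho_H$ or $\rho=\pi_H$. We have $\ln\omega_H-\ln\tau=-\beta V+M\otimes1$ for a system operator $M$. This last term has the same mean in $\omega_H$ and $\tau$, because the system marginals agree in the first case and $M$ is a constant in the second. Therefore

$$D(\omega_H\|\tau)+D(\tau\|\omega_H)=J. \tag{11}$$

Equation (10) with $s=2$ now gives $J\ge2J-CK$, that is, $J\le CK$. The choice $s=2J/(CK)$ is thus allowed as well, and we find

$$J\le CK(\rho),\qquad D(\omega_H\|\rho\otimes\gamma)\ge\frac{J^2}{CK(\rho)}\qquad(\rho=\rho_H\text{ or }\pi_H). \tag{12}$$

We turn to a lower bound on $\Sigma_{\rm on}$, valid for every $H$. For any joint state $\chi$ of finite energy with system marginal $\rho$, expanding the relative entropies gives

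$$\Sigma_{\rm on}(\rho,H)=D(\chi\|\omega_H)-D(\chi\|\tau)-\beta\,\mathrm{Tr}[\chi V]\ge-\beta\,\mathrm{Tr}[\chi V]-D(\chi\|\tau). \tag{13}$$

The operators $\gamma$ and $\gamma^{1/2}B_\alpha\gamma^{1/2}$ are linearly independent. Hence there are bounded Hermitian $Y_\alpha$ with $\mathrm{Tr}[\gamma Y_\alpha]=0$ and $\mathrm{Tr}[\gamma^{1/2}Y_\alpha\gamma^{1/2}B_{\alpha'}]=\delta_{\alpha\alpha'}$. Put $X=\sum_\alpha A_\alpha\otimes Y_\alpha$ and $y_0=\sum_\alpha\|Y_\alpha\|$, and choose

$$\chi=\tau^{1/2}(1-tX)\tau^{1/2},\qquad0<t\le1/y_0 .$$

This is a state with marginal $\rho$, and $\mathrm{Tr}[\chi V]=-tG(\rho)$. The relative entropy is at most the sandwiched Rényi divergence of order two [20,21]. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, this gives

$$D(\chi\|\tau)\le\ln\|\tau^{-1/4}\chi\tau^{-1/4}\|_2^2=\ln\big(1+t^2\|\tau^{1/4}X\tau^{1/4}\|_2^2\big)\le t^2y_0^2\,G(\rho).$$

The last step uses the triangle inequality, $\|\gamma^{1/4}Y_\alpha\gamma^{1/4}\|_2\le\|Y_\alpha\|$ and $\|\rho^{1/4}A_\alpha\rho^{1/4}\|_2^2\le G(\rho)$. Taking $t=\min\{1/y_0,\beta/(2y_0^2)\}$ in Eq. (13), we arrive at

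$$\Sigma_{\rm on}(\rho,H)\ge c\,G(\rho),\qquad c\equiv\min\Big\{\frac{\beta}{2y_0},\frac{\beta^2}{4y_0^2}\Big\}>0. \tag{14}$$

For a matched Hamiltonian, Eqs. (11), (12) and (14) combine into

$$cG(\rho_H)\le\Sigma_{\rm on}(\rho_H,H)+\Sigma_{\rm off}(H)=J\le CK(\rho_H). \tag{15}$$

Every full-rank state has a matched Hamiltonian, so $cG\le CK$ on all such states. Equation (14), and Eq. (12) with $J\ge cG$, then bound each loss separately:

$$\Sigma_{\rm on}(\rho,H)\ge\frac{c^2G(\rho)^2}{CK(\rho)},\qquad\Sigma_{\rm off}(H)\ge\frac{c^2G(\rho_H)^2}{CK(\rho_H)}. \tag{16}$$

The constants $c$ and $C$ do not depend on $\rho$ or $H$. This uniformity is what allows us to optimize over all cycles.

## IV. Quantum Carnot cycle

We now take a hot and a cold bath, labeled $b=h,c$, which may have different coupling operators. A *cycle* is any finite periodic sequence of contacts, each with a bath in its Gibbs state. Contacts are separated by adiabatic strokes, in which the isolated system undergoes an arbitrary driven unitary evolution. All system states in a cycle have full rank. Summing Eqs. (3) and (5) over one period gives

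$$W+Q_h+Q_c=0,\qquad\frac{Q_h}{T_h}+\frac{Q_c}{T_c}=-\Sigma, \tag{17}$$

where $W$ is the total work and $\Sigma\ge0$ is the sum of all losses.

The cycle of Ref. [6] has a hot isotherm $1\to2$ and a cold isotherm $3\to4$, with the system in equilibrium at all four corners. Before optimizing, we relate its efficiencies to the switching losses. Along an isotherm, the energetic cost of Refs. [5,6] is $Q_{\rm ec}=\Delta\mathcal F-\int\mathrm{Tr}[\rho_H\,dH]$, with $\mathcal F=\mathrm{Tr}[\rho_HH]-TS(\rho_H)$. The integral equals $-T\Delta\ln Z_H$, so Eq. (4) gives

$$Q_{\rm ec}=T\,\Delta L,\qquad L\equiv\Sigma_{\rm on}(\rho_H,H). \tag{18}$$

Let $\eta_C=1-T_c/T_h$, and let $\Delta S$ be the entropy gained on the hot isotherm. The excess efficiency equals $\eta_C$, and the hybrid efficiency of Ref. [6] becomes

$$\eta^{\rm hyb}=\eta_C+\frac{Q_{{\rm ec},h}+Q_{{\rm ec},c}}{T_h\Delta S}=\eta_C+\frac{T_h(L_2-L_1)+T_c(L_4-L_3)}{T_h\Delta S}. \tag{19}$$

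The correction need not be negative. Take a qubit with $H=Tx\sigma_z$ and $V=\sigma_x\otimes B$, where $T$ is the temperature of the attached bath. Let the hot bath be arbitrary, and let the cold $H_B$ and $B$ be $T_c/T_h$ times the hot ones. The hot stroke lowers $x$ from $x_1$ to $x_2>0$ and the cold stroke raises it again. The adiabatic strokes rescale the gap by the temperature ratio and leave the state unchanged. These are the level scalings prescribed in Ref. [6]. Since $\omega_H$ depends only on $x$, we have $L_3=L_2$ and $L_4=L_1$, so

$$\eta^{\rm hyb}=\eta_C\Big(1+\frac{L_2-L_1}{\Delta S}\Big). \tag{20}$$

Equations (6), (11) and (12) bound both $L$ and $D(\rho_H\|\pi_H)$ by $CK(\pi_H)\le C/x$. As $x_1\to\infty$, both $L_1$ and the entropy at corner 1 therefore vanish. On the other hand, $L_2>0$ by Eq. (14). Hence $\eta^{\rm hyb}>\eta_C$ for large $x_1$, contrary to Eq. (14) of Ref. [6]. For instance, a bath spin with $H_B=0$ and $B=Tu\sigma_x$ has $Z_H/Z_B=2\cosh\sqrt{x^2+u^2}$. The limits $x_1\to\infty$ and $x_2\to0$ then give

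$$\eta^{\rm hyb}\to\eta_C\,(1+\log_2\cosh u),$$

which is unbounded in $u$.

The second law is not violated, because the hybrid efficiency leaves out the last term of the work in Eq. (3). From here on we use the full work.

## V. Quantum Carnot heat engine

Consider a cycle with $Q_h>0$. By Eq. (17) it must involve both baths. Let $n$ be the number of times per period that a hot contact is followed by a cold one, so that $n=1$ for a four-stroke cycle. Equation (17) gives

$$\eta\equiv-\frac{W}{Q_h}=\eta_C-\frac{T_c}{T_h}\,r,\qquad r\equiv\frac{T_h\Sigma}{Q_h},\qquad q\equiv\frac{Q_h}{nT_h}. \tag{21}$$

The work per alternation is $w=-W/n=\eta T_hq$. We ask whether $r$ can tend to zero, and at which values of $q$.

Two properties of a coupling decide this. A subspace with projector $P$ is *isotropic* if

$$PA_\alpha P=0\quad\text{for all }\alpha. \tag{22}$$

We denote by $k_b$ the largest dimension of an isotropic subspace for bath $b$, and put $k=\min(k_h,k_c)$. A *dark pair* consists of orthonormal states $\psi,\phi$ with

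$$\langle\psi|A_\alpha|\psi\rangle=\langle\phi|A_\alpha|\psi\rangle=0\quad\text{for all }\alpha. \tag{23}$$

A dark pair exists if $k_b\ge2$, and its existence implies $k_b\ge1$.

Let $\rho_j$, $j=1,\dots,n$, be the state at the end of the $j$th run of consecutive hot contacts. Let $\Gamma_j$ be the sum of the loss $\Sigma_{\rm off}$ that ends this run and the loss $\Sigma_{\rm on}$ that begins the next cold contact. Equation (5) implies

$$nq\le\sum_jS(\rho_j)\le n\ln d,\qquad nqr=\Sigma\ge\sum_j\Gamma_j. \tag{24}$$

The adiabatic stroke preserves the spectrum. So for either choice of $b$, Eq. (16) bounds $\Gamma_j$ from below by $c_b^2G_b^2/(C_bK_b)$, evaluated on a state with the spectrum of $\rho_j$.

### A. Reversible work

Suppose $k\ge1$, choose $b$ with $k_b=k$, and fix $\delta>0$. States with $S\ge\ln k+\delta$ have rank greater than $k$, so $G_b>0$ on them. They form a compact set, and $K_b\le m_b$. Hence there is a $\lambda_\delta>0$ such that $\Gamma_j\ge\lambda_\delta$ whenever $S(\rho_j)\ge\ln k+\delta$. In all cases, then, $S(\rho_j)\le\ln k+\delta+\Gamma_j\ln d/\lambda_\delta$. Equation (24) gives, for every cycle,

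$$q\le\ln k+\delta+\frac{(\ln d)^2}{\lambda_\delta}\,r. \tag{25}$$

Thus $r\to0$ forces $\limsup q\le\ln k$.

For $k\ge2$ this value is reached. Choose isotropic projectors $P_b$ of rank $k$ and unit vectors $\psi_b$ in their ranges. Choose also a unitary $U$ with $UP_hU^\dagger=P_c$ and $U\psi_h=\psi_c$, and define

$$H_b^{\rm lo}=T_b\Omega\,(1-|\psi_b\rangle\langle\psi_b|),\qquad H_b^{\rm hi}=T_b\Omega\,(1-P_b). \tag{26}$$

The cycle consists of a hot contact from $H_h^{\rm lo}$ to $H_h^{\rm hi}$, the unitary $U$, a cold contact from $H_c^{\rm hi}$ to $H_c^{\rm lo}$, and the unitary $U^\dagger$. We take $N$ large enough for $\Sigma_{\rm mid}$ to be $O(\Omega^{-2})$.

Each adiabatic stroke maps the bare Gibbs state of one corner onto that of the next. The two terms $D(\cdot\|\pi_H)$ in Eq. (6) therefore cancel between a detachment and the following attachment. By Eqs. (11) and (12), each of the two remaining terms is at most $C_bK_b(\pi_H)$.

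To estimate $K(\pi_H)$, let $R$ be the ground-state projector of $H$. The eigenvalues of $\pi_H$ are $p\le1/\mathrm{Tr}R$ on the range of $R$ and $pe^{-\Omega}$ elsewhere. The block $RA_\alpha R$ vanishes, and the off-diagonal blocks carry the weight $\Lambda(p,pe^{-\Omega})\le p/\Omega$. Hence $K(\pi_H)\le m(2/\Omega+de^{-\Omega})$, and

$$\Sigma\le2(m_hC_h+m_cC_c)\Big(\frac2\Omega+de^{-\Omega}\Big)+O(\Omega^{-2}). \tag{27}$$

We also have $D(\rho_H\|\pi_H)\le CK(\pi_H)\to0$. By Pinsker's inequality, the entropies at the corners tend to $0$ and $\ln k$. Equation (5) then gives $q\to\ln k$, with $r=O(1/\Omega)$.

The Hamiltonians (26) contain no information on the strength of the couplings. At the moment of switching, the gap confines the system to a subspace within which the coupling vanishes, so the bath is barely disturbed. The losses $L$ also tend to zero for Hamiltonians matched to these corner states, by Eq. (15). The excess, hybrid and full efficiencies then all approach $\eta_C$.

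### B. Carnot efficiency at vanishing work

Suppose that both couplings have dark pairs $(\psi_b,\phi_b)$, and let $U$ map the hot pair to the cold one. The states

$$|\psi_b\rangle\langle\psi_b|\quad\text{and}\quad(1-\epsilon)|\psi_b\rangle\langle\psi_b|+\epsilon|\phi_b\rangle\langle\phi_b|$$

have $K_b=0$ and $K_b\le m_b\epsilon$, respectively. By continuity, we can replace them with full-rank states, still related by $U$, whose values of $K_b$ and $S$ differ from these by at most $\epsilon$. Run a four-stroke cycle between the new states with matched Hamiltonians and large $N$. Equation (15) gives $\Sigma=O(\epsilon)$, while Eq. (5) gives $q=\epsilon\ln(1/\epsilon)+O(\epsilon)$. Therefore

$$r=O\big(1/\ln(1/q)\big)\to0. \tag{28}$$

This order is optimal when $k_c=1$. To show it, arrange the eigenvalues of a state in decreasing order and write $x=p_2$. We have $-p_1\ln p_1\le1-p_1\le(d-1)x$. For $i\ge2$ and any $0<y\le1$, we also have $-p_i\ln p_i\le x\ln(1/y)+y$. Thus

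$$S(\rho)\le(d-1)\big[x\big(1+\ln(1/y)\big)+y\big]. \tag{29}$$

If $k_c=1$, the minimum $\mu_2$ of $\sum_\alpha\|PA_\alpha P\|_2^2$ over rank-two projectors is positive for the cold coupling, and $G_c\ge\mu_2x$. Let $\bar x$ be the average of $x$ over the states $\rho_j$. Equations (14) and (24) give $qr\ge c_c\mu_2\bar x$. Using Eq. (29) with $y=q/[2(d-1)]$ in Eq. (24), we obtain

$$r\ge\frac{c_c\,\mu_2}{2(d-1)\big[1+\ln\big(2(d-1)/q\big)\big]}. \tag{30}$$

### C. A gap below the Carnot limit

Suppose now that one of the couplings has no dark pair, and let all quantities refer to that bath. By compactness there is a $\mu\in(0,1]$ such that, for all orthonormal $\psi,\phi$,

$$\sum_\alpha\big(|\langle\psi|A_\alpha|\psi\rangle|^2+|\langle\phi|A_\alpha|\psi\rangle|^2\big)\ge\mu. \tag{31}$$

We must compare the losses with the entropy even for nearly pure states, where both are small.

For a full-rank state, put $x=p_2\le1/2$, $\ell=\ln(1/x)$ and $a=\sum_\alpha|\langle1|A_\alpha|1\rangle|^2$. Keep only the terms $(1,1)$ and $(2,1)$ of $G$, and use $p_1\ge1/d$ together with Eq. (31). In $K$, every term other than $(1,1)$ has weight at most $\Lambda(1,x)\le1/\ell$. These observations give

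$$G\ge\frac{\max(a,\mu\sqrt x)}{d},\qquad K\le a+\frac{md}{\ell}. \tag{32}$$

If $a\le1/\ell$, we use $G\ge\mu\sqrt x/d$ and $K\le(1+md)/\ell$. If $a>1/\ell$, we use $G\ge a/d$ and $K\le(1+md)a$, and note that $a>1/\ell\ge x\ell$ because $x\ell^2\le4/e^2$. In both cases

$$\frac{G^2}{K}\ge\frac{\mu^2x\ell}{d^2(1+md)}.$$

Equation (29) with $y=x$ and $\ell\ge\ln2$ gives $S\le4d\,x\ell$. By Eq. (16), each switching loss with this bath is thus at least $\theta S$, where

$$\theta=\frac{c^2\mu^2}{4Cd^3(1+md)}>0. \tag{33}$$

In particular $\Gamma_j\ge\theta S(\rho_j)$, and Eq. (24) gives $r\ge\theta$ for every cycle. If $V$ is scaled by a small factor $g$, then $c$ and $C$ are both of order $g^2$. So is $\theta$, in agreement with the expansion of Ref. [13].

Collecting these results, we have proved that exactly one of the following holds, whatever the coupling strengths and bath Hamiltonians.

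**(i) $k\ge2$.** The Carnot efficiency can be approached with finite work. The largest limiting work along sequences of cycles with $\eta\to\eta_C$ is

$$w_{\rm rev}=(T_h-T_c)\ln k, \tag{34}$$

and four-stroke cycles achieve it.

**(ii) $k=1$ and both couplings have a dark pair.** The Carnot efficiency can be approached, but only as $w\to0$. A deficit of order $1/\ln(T_h/w)$ is achievable, and this order is optimal if $k_c=1$.

**(iii) At least one coupling has no dark pair.** Every cycle obeys $\eta\le\eta_C-\theta\,T_c/T_h$.

### D. Finite level spacings

The constant $C$ in Eq. (27) grows rapidly with the coupling. When $v=\|V\|$ is finite, the cycle (26) admits a more practical estimate. The function $F(s)=\ln\mathrm{Tr}\,e^{\ln(\pi_H\otimes\gamma)-s\beta V}$ is convex with $F(0)=F'(0)=0$, so $J=F'(1)\le F(2)$. Since $RVR=0$, completing the square in the off-diagonal blocks gives

$$\beta(H+2V)\ge-\frac{8\beta^2v^2}{\Omega}R+\Big(\frac\Omega2-2\beta v\Big)(1-R).$$

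Inserting this into $F(2)$ bounds the loss assigned to each corner by

$$J\le\frac{8\beta^2v^2}{\Omega}+d\,e^{2\beta v-\Omega/2}. \tag{35}$$

The order $1/\Omega$ cannot in general be improved. Suppose one bath is finite-dimensional and its $A_\alpha$ have no common null vector, so that $\kappa=\min_{\|\psi\|=1}\sum_\alpha\|A_\alpha\psi\|^2>0$. Suppose also that the spectral width of $H$ is at most $T\Omega$ whenever this bath is attached. Then $\pi_H$ has $\Lambda(p_1,p_j)\ge p_1/(1+\Omega)$ for all $j$, so $K(\pi_H)\ge\kappa/[d(1+\Omega)]$.

Let $\gamma_{\min}$ and $\lambda$ be the least eigenvalues of $\gamma$ and of the Gram matrix $\mathrm{Tr}[B_\alpha B_{\alpha'}]$. With $\tau=\pi_H\otimes\gamma$ and $f=e^F$, we have

$$f''(0)=\beta^2\int_0^1\mathrm{Tr}[\tau^sV\tau^{1-s}V]\,ds\ge\beta^2\gamma_{\min}\lambda K(\pi_H).$$

Equation (6) gives $\Sigma_{\rm on}\ge F(1)$, and Eq. (8) gives $f(1)\ge1+\frac12e^{-\beta v}f''(0)$. This bath is attached at least $n$ times per period, and $q\le\ln d$. Every such cycle therefore satisfies

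$$r\ge\frac1{\ln d}\,\ln\Big[1+\frac{\beta^2e^{-\beta v}\gamma_{\min}\lambda\kappa}{2d(1+\Omega)}\Big]. \tag{36}$$

For these couplings in case (i), the least efficiency deficit is exactly of order $1/\Omega$.

## VI. Quantum Carnot refrigerator

For a cycle with $Q_c>0$, the coefficient of performance is $\eta_{\rm COP}=Q_c/W$, with Carnot value $\eta_{\rm COP}^C=T_c/(T_h-T_c)$. Equation (17) gives

$$\frac1{\eta_{\rm COP}}=\frac1{\eta_{\rm COP}^C}+\frac{T_h}{T_c}\,r,\qquad r\equiv\frac{T_c\Sigma}{Q_c},\qquad q\equiv\frac{Q_c}{nT_c}. \tag{37}$$

The bounds on $r$ and $q$ in Sec. V never used the ordering of the temperatures. They therefore hold with the labels $h$ and $c$ exchanged, and the same three cases arise.

In case (i), the Carnot value is approached while extracting the heat $T_c\ln k$ per alternation, and no more. In case (ii), it is approached only as the extracted heat vanishes, with Eq. (30) now applying when $k_h=1$. In case (iii), every cycle has $1/\eta_{\rm COP}\ge1/\eta_{\rm COP}^C+\theta T_h/T_c$.

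The hybrid coefficient of performance of Ref. [6] is $\eta_{\rm COP}^C+Q_{{\rm ec},c}/[(T_h-T_c)\Delta S]$. Reversing the qubit cycle of Sec. IV gives $Q_{{\rm ec},c}=T_c(L_2-L_1)>0$. The bound proposed in Eq. (18) of that work thus fails as well.

## VII. Spin and qubit working substances

In the following examples both baths act through the same system operators.

Consider first a single operator $A$ with $d_+$ positive, $d_-$ negative and $d_0$ zero eigenvalues. An isotropic subspace meets the positive and negative spectral subspaces trivially, so its dimension is at most $d-\max(d_+,d_-)$. This dimension is reached by taking the kernel together with zero-mean superpositions of paired positive and negative eigenvectors. Hence

$$k=d_0+\min(d_+,d_-), \tag{38}$$

a known fact about higher-rank numerical ranges [22].

Any null vector of $A$ belongs to a dark pair. If $A$ is indefinite and $d\ge3$, we can take $\psi$ with zero mean and $\phi$ orthogonal to both $\psi$ and $A\psi$. For $d=2$, a dark pair requires $A\psi=0$. Case (iii) therefore occurs exactly when $A$ is definite, or when $d=2$ and $A$ is invertible.

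The spin-boson qubit, $A=\sigma_x$, thus has a gap at every nonzero coupling. A qubit with $A=|1\rangle\langle1|$ belongs to case (ii). A spin $j\ge1$ coupled through one spin component belongs to case (i), with $k=\lfloor j\rfloor+1$.

Consider next $N_q$ qubits coupled through all $3N_q$ single-qubit Pauli operators. The isotropic subspaces are then the pure quantum codes of distance two. Their largest dimension is $2^{N_q-2}$ for even $N_q$ and 6 for $N_q=5$, and it is at least $3\cdot2^{N_q-4}$ for odd $N_q\ge5$ [23]. For even $N_q$, an optimal code is the joint $+1$ eigenspace of $\sigma_x^{\otimes N_q}$ and $\sigma_z^{\otimes N_q}$. For even $N_q\ge4$ we obtain

$$w_{\rm rev}=(N_q-2)(T_h-T_c)\ln2. \tag{39}$$

Strong coupling costs exactly two bits of reversible capacity, although the number of coupling terms grows with $N_q$.

For $N_q\le3$ there is no dark pair. Its first member $\psi$ would need maximally mixed single-qubit marginals, which is impossible for one qubit. For two qubits $\psi$ is maximally entangled, and the Pauli operators applied to it span its orthogonal complement.

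For three qubits, write $\psi=(|0\rangle\chi_0+|1\rangle\chi_1)/\sqrt2$ with orthonormal $\chi_0,\chi_1$. Every two-dimensional subspace of two qubits contains a product vector, so local bases can be chosen with $\chi_0=|00\rangle$. The marginals then force $\chi_1=|11\rangle$ up to a phase. The vectors $A_\alpha\psi$ again span the complement of $\psi$, leaving no room for $\phi$. Fully exposed qubits can thus approach the Carnot limit if and only if $N_q\ge4$.

Finally, the working substance may be enlarged by an uncoupled spectator. If some real combination of the $A_\alpha$ is positive definite, then $k=0$ for every spectator. Otherwise, the separating hyperplane theorem provides a state $\rho$ with $\mathrm{Tr}[\rho A_\alpha]=0$ for all $\alpha$. A purification of $\rho$, tensored with one further qubit, spans an isotropic subspace of dimension two. A spectator of dimension $2d$ therefore brings every coupling without a definite combination into case (i).

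## VIII. Discussion and conclusion

Our results assume the equilibration rule (2) and free control of the system Hamiltonian, which for the qubit codes includes many-body terms. They concern efficiency and work per cycle, and say nothing about power, since large gaps may slow the relaxation. Slow ramps of the coupling, and fast driving such as dynamical decoupling [24], lie outside the class of cycles considered, so the gap of case (iii) is not claimed for them. We have not optimized the constant $\theta$. The optimality of the two convergence rates is established only under the conditions stated with Eqs. (30) and (36).

Every individual cycle is irreversible, because $G>0$ on full-rank states. This agrees with Refs. [12,13]. Whether the irreversibility can be made arbitrarily small is a separate question, and it is decided by Eqs. (22) and (23). The coupling strength only affects how large the level spacings must be, or how large the remaining gap is.

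In conclusion, we have found a necessary and sufficient condition for quasi-static QTMs with suddenly switched couplings to approach the Carnot limit, together with their exact reversible work and cooling capacity. The difference between the excess and hybrid efficiencies is given by changes of the attachment loss along the isotherms, and it can be positive. Once all work is counted, the reversible work at any coupling strength is $(T_h-T_c)\ln k$: the dimension of the working substance in the weak-coupling formula is replaced by that of its largest isotropic subspace.
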